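\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\ex}{\mathbf E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Localization at all energies on the Sierpi\'nski gasket]{Localization at all energies for subordinate Brownian motions in Poissonian potentials on the Sierpi\'nski gasket}
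\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that subordinate Brownian motions on the Sierpi\'nski gasket, perturbed by Poissonian potentials of any intensity, have pure point spectrum at all energies. This holds for identical impurities with a slowly decaying power profile, and for general profiles when the impurities carry absolutely continuous random charges. For identical impurities of finite range it holds outside a nonrandom null set of energies.

\medskip\noindent
2020 {\it MS Classification}: Primary 82B44, 60H25, 47B80; Secondary 60J76, 28A80
\end{abstract}
\maketitle

\section{Introduction}

A quantum particle among randomly scattered impurities is described by the operator $-\Delta+V$, where $V$ is a sum of copies of one profile centred at the points of a Poisson process. The integrated density of states (IDS) counts the energy levels of this system. It does not tell whether the states are bound. One speaks of \emph{localization} when they are, that is, when the spectrum is pure point. For Poissonian potentials this was proved at all energies on the line by Stolz \cite{St}, and near the bottom of the spectrum in $\mathbb R^d$ by Germinet, Hislop and Klein \cite{GHK}. For the nearest-neighbour model on $\mathbb Z^2$ with uniformly distributed potential, it has recently been announced at all energies \cite{OA}.

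Less is known when $\Delta$ is replaced by the generator of a jump process. On $\mathbb Z$, with jump kernel $|x-y|^{-r}$, localization at all energies and any disorder is due to Jak\v si\'c and Molchanov \cite{JM} for $r>8$, and to Jiang and Shi \cite{JS} for $r>3/2$. Both proofs need independent values of the potential having a density. For Bernoulli potentials with long jumps see \cite{LSZ1,LSZ2}.

On fractals, work has concentrated on the IDS and its Lifschitz singularity, which is the usual first step towards localization. The Brownian case was treated by Pietruska-Pa{\l}uba \cite{PP} and Shima \cite{Sh}. Kaleta and Pietruska-Pa{\l}uba constructed the IDS for subordinate Brownian motions in Poissonian potentials on the gasket \cite{KP1} and found its behaviour near zero \cite{KP2}; nested fractals are considered in \cite{BKOP}. Shou, Wang and Zhang \cite{SWZ} obtained localization near the bottom of the spectrum for the nearest-neighbour Anderson model on the gasket graph, with a regular single-site law, and conjectured it at all energies. We know of no published localization result for Poissonian potentials on fractals.

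In the present paper we study the spectral type of
\[
H=\phi(-\Delta)+V,\qquad V(x)=\sum_i\xi_i\,w(d(x,y_i)),
\]
on the infinite gasket. Here $\phi$ is a Bernstein function, $(y_i)$ is a Poisson process of any intensity, and the charges $\xi_i$ are independent and identically distributed. The profile satisfies $w(r)=O(r^{-\theta})$ with $\theta$ larger than the fractal dimension $d_f$. Potentials of the type studied in \cite{KP1} correspond to $\xi_i\equiv1$. We denote by $\alpha\in(0,\infty]$ the tail exponent of the jumps.

Our main result (Theorem \ref{th:main}) says that \emph{$H$ almost surely has pure point spectrum on the whole energy axis} in each of two situations:
\begin{itemize}
\item the charges have an absolutely continuous law, and $\alpha>0$, $\theta>d_f$ are arbitrary;
\item $\xi_i\equiv1$ and $w$ is a power profile with $d_f<\theta<d_f/2+\min(\alpha,1)$.
\end{itemize}
The eigenfunctions decay with every power smaller than $\alpha$. Both situations include transient stable processes. In the second one there is no random coupling constant to average over, and the positions of the impurities have a singular distribution.

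For every profile and every law of charges we also show that the spectrum is purely singular. If $w$ has finite range, the spectrum is pure point outside a nonrandom Lebesgue null set (Theorem \ref{th:general}). For identical impurities of finite range we are not able to remove this null set.

The proof has three steps.
\begin{enumerate}
\item At most energies, little passes through a vertex joining two large triangles.
\item Large triangles are also coupled directly by long jumps. This coupling is small in trace norm. It follows that at Lebesgue almost every energy all generalized eigenfunctions are square integrable.
\item The spectral measures do not charge the remaining energies, which form a random null set.
\end{enumerate}
Step (1) starts from the barriers of Simon and Spencer \cite{SS} and continues by an induction on scales in the spirit of \cite{FS}. Steps (1) and (2) use Hilbert--Schmidt factorizations together with the weak type estimate of \cite{AENSS}, a combination that also appears in \cite{JS}. For absolutely continuous charges, step (3) is classical spectral averaging \cite{SW,CH}.

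Without random charges, step (3) is the main difficulty, and we handle it by a bootstrap. If the particle stays in a triangle up to time $1/\ep$, then its energy can be averaged at resolution $\ep$. Such averaging in turn shows that it stays longer. After finitely many rounds the resolution is finer than the spacing of the eigenvalues in the triangle. The idea that tails of distant impurities smooth out a singular disorder goes back at least to Chulaevsky \cite{Ch}.

Section \ref{sec:prel} contains the definitions and the trace norm and resolvent estimates. The three steps are carried out in Section \ref{sec:loc}, which ends with the main theorems. Examples are given in Section \ref{sec:ex}.

\section{Definitions and preliminary estimates}\label{sec:prel}

\subsection{The Sierpi\'nski gasket}
Let $\cG=\bigcup_n\cG_n$ be the one-sided infinite gasket, where $\cG_n=2^n\cG_0$. It carries the shortest path metric $d$ and the Hausdorff measure $m$, with $m(\cG_n)=3^n$. Balls of radius $r$ have measure comparable to $r^{d_f}$, where $d_f=\log3/\log2$. We put $d_w=\log5/\log2$.

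An \emph{$n$-cell} is a gasket triangle of side $2^n$, and $\cV_n$ is the set of vertices of $n$-cells. Write $B_n(v)$ for the closed ball of radius $2^n$ about $v$. The set $\cG_n=B_n(0)$ has two boundary points. For $v\in\cV_{n+1}\setminus\{0\}$, the ball $B_n(v)$ consists of two $n$-cells meeting at $v$, and it has four boundary points, all in $\cV_n$. Any two such balls are congruent by a map preserving $d$ and $m$.

The \emph{annuli} are $A_0=\cG_0$ and $A_n=\cG_n\setminus\cG_{n-1}$. Multiplication by $\mathbf 1_A$ is denoted by $P_A$, and $P_n=P_{A_n}$. We write $\|\cdot\|$ for the norm of $L^2=L^2(\cG,m)$ and for the operator norm, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\|\cdot\|_{\infty,A}$ for the supremum on $A$. Transposes refer to the bilinear pairing $(u,v)=\int uv\,{\rm d}m$. A function $\chi$ is \emph{tempered} if $\|P_n\chi\|=O(n^p3^{n/2})$ for some $p$. Constants $C,c>0$ may change from line to line, but never depend on the scale.

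\subsection{Subordinate Brownian motions}
Let $Z$ be the Brownian motion on $\cG$, with generator $\Delta$ and transition density $g$. The subgaussian estimates of \cite{BP} give, with $r=t^{1/d_w}$,
\begin{equation}\label{eq:heat}
g(t,x,y)\le Cr^{-d_f}{\rm e}^{-d(x,y)/r},\qquad \mathbf P_x\Big[\sup_{s\le t}d(Z_s,x)>\rho\Big]\le C{\rm e}^{-\rho/r}.
\end{equation}
Let $S$ be an independent subordinator with Laplace exponent $\phi$, where $\phi(0+)=0$. The process $Z_{S_t}$ has generator $-\phi(-\Delta)$.

\begin{assumption}\label{as}
For every $t>0$, $S_t>0$ a.s.\ and $\ex S_t^{-d_f/d_w}<\infty$. Moreover,
\[
\alpha:=\sup\{p\ge0:\ \ex S_1^{p/d_w}<\infty\}>0.
\]
\end{assumption}
The first condition is taken from \cite{KP1}. It implies that $\phi$ is unbounded and that $Z_{S_t}$ has a bounded density. We fix $0<\alpha_1<\alpha_2<\alpha$ and put $\alpha_0=\alpha_1\wedge1$.

Let $\zeta$ be an independent exponential variable of mean one, and let $T=S_\zeta$. Then $\ex T^{\alpha_2/d_w}<\infty$. Put
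\[
R=(\phi(-\Delta)+1)^{-1}=\ex\,{\rm e}^{T\Delta},\qquad R^B=(\phi(-\Delta_B)+1)^{-1}=\ex\,{\rm e}^{T\Delta_B}.
\]
Here $\Delta_B$ generates $Z$ killed on leaving $B$, and $R^B$ is extended by zero outside $B$.

\begin{lemma}\label{lm:trace}
Let $\tilde R=(\phi(-\Delta_B)+1+U)^{-1}$, where $B$ is a ball or $B=\cG$, and $U\ge0$ is bounded. Let $D$ be a bounded set with at most four boundary points, and put $D^\rho=\{x:\dist(x,\partial D)\le\rho\}$. The following estimates are uniform in $B,U,D$.
\begin{itemize}
\item[(a)] $\|P_A\tilde RP_{A'}\|_1\le C(m(A)m(A'))^{1/2}\dist(A,A')^{-d_f-\alpha_2}$ for all bounded $A,A'$.
\item[(b)] $\|P_D\tilde RP_{D^c}\|_1\le C$ and $\|P_D\tilde RP_{D^c}-P_{D\cap D^\rho}\tilde RP_{D^\rho\setminus D}\|_1\le C\rho^{-\alpha_2}$.
\item[(c)] If $U\ge h$ on $D^h$, then $\|P_D\tilde RP_{D^c}\|_1=o(1)$ as $h\to\infty$.
\item[(d)] $\|P_{B_J(v)}(R-R^{B_\ell(v)})\|_1\le C3^{(J-\ell)/2}$ for $J\le\ell-2$.
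\end{itemize}
\end{lemma}

\begin{proof}
In the Feynman--Kac formula, condition on $S$ and $\zeta$ and use the Markov property of $Z$ at time $T/2$. This gives $\tilde R=\ex[K_1K_2]$, where $K_1,K_2$ have nonnegative kernels bounded by $g(T/2,\cdot,\cdot)$. With $r=T^{1/d_w}$ we have
\[
\|P_AK_1\|_2^2\le Cr^{-d_f}\int_AK_1\mathbf 1\,{\rm d}m,\qquad\|K_2P_{A'}\|_2^2\le Cr^{-d_f}m(A').
\]
Insert $P_F+P_{F^c}$ between $K_1$ and $K_2$, where $F=\{x:\dist(x,A)>\dist(A,A')/2\}$. In each of the two terms, \eqref{eq:heat} makes one factor exponentially small. Hence
\begin{equation}\label{eq:KK}
\|P_AK_1K_2P_{A'}\|_1\le C(m(A)m(A'))^{1/2}r^{-d_f}{\rm e}^{-c\dist(A,A')/r}.
\end{equation}
Since $\ex r^{\alpha_2}<\infty$, this proves (a).

Split $D$ and $D^c$ into the layers $2^{k-1}\rho<\dist(\cdot,\partial D)\le2^k\rho$, $k\in\mathbb Z$. Every path from $D$ to $D^c$ meets $\partial D$. By \eqref{eq:KK}, the pair of layers $(k,l)$ therefore contributes at most
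\[
C3^{(k+l)/2}(\rho/r)^{d_f}\exp\big(-c(2^k+2^l)\rho/r\big).
\]
The sum over all pairs is at most $C$, and the sum over $k\vee l>0$ is at most $C{\rm e}^{-c\rho/r}$. This gives (b).

For (c), take $\rho=1$, and let $s_0>0$ be the Lebesgue measure of $\{s\le\zeta:S_s\le T/2\}$. On the $k$-th layer, $K_1\mathbf 1\le{\rm e}^{-hs_0}+C{\rm e}^{-(h-2^k)/r}$. So each term of the sum tends to zero, and dominated convergence applies.

For (d), put $B=B_\ell(v)$ and $K={\rm e}^{T\Delta/2}-{\rm e}^{T\Delta_B/2}$. Then ${\rm e}^{T\Delta}-{\rm e}^{T\Delta_B}=K{\rm e}^{T\Delta/2}+{\rm e}^{T\Delta_B/2}K$. The kernel of $K$ is symmetric and lies between $0$ and $g(T/2,\cdot,\cdot)$, and $K\mathbf 1\le C{\rm e}^{-c2^\ell/r}$ on $B_{\ell-1}(v)$. So the block of this difference between $B_J(v)$ and $B_{\ell-1}(v)$ has trace norm at most
\[
C3^{(J+\ell)/2}r^{-d_f}{\rm e}^{-c2^\ell/r}\le C3^{(J-\ell)/2}.
\]
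Outside $B_{\ell-1}(v)$, apply (a) to $R$ and to $R^B$ and sum over dyadic layers.
\end{proof}

\subsection{Poissonian potentials}
Let $(\Omega,\Q)$ be the space of configurations $\omega=(y_i,\xi_i)_i$. The points $y_i$ form a Poisson process with intensity $\nu m$, $\nu>0$. The charges $\xi_i\in(0,1]$ are i.i.d., independent of the points, and may be constant. We put $V(x)=\sum_i\xi_iw(d(x,y_i))$ and always assume:
\begin{itemize}
\item[\bf(W)] $w\ge0$ is measurable and bounded away from zero near $0$, and $w(r)\le C(1+r)^{-\theta}$ for some $\theta>d_f$.
\end{itemize}
The final theorems distinguish three cases.
\begin{itemize}
\item[\bf(A)] The law of the charges is absolutely continuous.
\item[\bf(P)] $\xi_i\equiv1$ and $w(r)=c_wr^{-\theta}+O(r^{-\theta-1})$ as $r\to\infty$, where $c_w>0$ and $d_f<\theta<d_f/2+(\alpha\wedge1)$.
\item[\bf(F)] $w$ has bounded support.
\end{itemize}
In case (P) we take $\alpha_1$ so large that $\theta<d_f/2+\alpha_0$.

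By Campbell's formula, $\sup_x\EQ\exp\|V\|_{\infty,B_0(x)}<\infty$. In particular,
\begin{equation}\label{eq:V}
\Q[\|V\|_{\infty,\cG_n}>n^2]\le C3^n{\rm e}^{-n^2}.
\end{equation}
We define $H=\phi(-\Delta)+V$ as a form sum, and write $\mu_f$ for its spectral measure at $f\in L^2$.

\begin{lemma}\label{lm:gen}
Let $V\ge0$ be any potential with $\|V\|_{\infty,\cG_n}=O(n^2)$. Every $u$ in the domain of $H$ satisfies $u=R((H+1)u-Vu)$. For every $f\in L^2$ and $\mu_f$-a.e.\ $E$, there is a tempered $\psi\ne0$ with
\begin{equation}\label{eq:gen}
\psi=R(E+1-V)\psi .
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in L^2$ have bounded support. By Lemma \ref{lm:trace}(a), $\|P_nRh\|\le C2^{-\alpha_2n}3^{-n/2}$. So $R$ acts on tempered functions, $Rh$ lies in the domain of $H$, and $(H+1)Rh=h+VRh$. Pairing with $u$ gives the first claim.

The second is the usual eigenfunction expansion. Let $W=\sum_n(n+1)^{-1}3^{-n/2}P_n$. The kernel of ${\rm e}^{-H}$ is bounded and sub-Markovian, so $W{\rm e}^{-H}$ is Hilbert--Schmidt. On bounded intervals, the vector measure $J\mapsto W\mathbf 1_J(H)f$ therefore has finite variation and the same null sets as $\mu_f$. Write its density as $W\psi_E$. Applying the first claim to $u=\mathbf 1_J(H)f$ and passing to densities gives \eqref{eq:gen}.
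\end{proof}

\subsection{Operators restricted to bounded sets}
Let $\tilde R=R$ or $\tilde R=R^B$, and let $D$ be bounded (and contained in $B$). The operator $R_D=P_D\tilde RP_D$ is positive and injective on $L^2(D)$. For a bounded potential $\tilde V\ge0$ put $H_D=R_D^{-1}-1+\tilde V$.

Since $\phi$ is unbounded, for every $c>0$ there is $C$ with $(\phi(\lambda)+1)^{-1}\le c+C{\rm e}^{-\lambda}$. By \eqref{eq:heat} and the min-max principle,
\begin{equation}\label{eq:count}
H_D\text{ has at most }Cm(D)\text{ eigenvalues below any fixed energy,}
\end{equation}
and it has no other spectrum there.

For a \emph{coefficient} $a=z+1-\tilde V$, with $z\notin\sigma(H_D)$, define
\[
G=(H_D-z)^{-1},\qquad N=(1-aR_D)^{-1}=1+aG,\qquad\Gamma=Na=a+aGa.
\]
For a second coefficient $\tilde a$, direct multiplication gives
\begin{equation}\label{eq:res}
\tilde N-N=N(\tilde a-a)\tilde G,\qquad\tilde\Gamma-\Gamma=N(\tilde a-a)\tilde N^{\mathsf T}.
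\end{equation}

We shall write \eqref{eq:gen} as $\chi=aR\chi$, where $\chi=a\psi$. If $\chi=\tilde a\tilde R\chi$ on $D$, then
\begin{equation}\label{eq:inside}
P_D\chi=\Gamma P_D\tilde RP_{D^c}\chi+N(\tilde a-a)P_D\tilde R\chi .
\end{equation}
Usually $\tilde a=a$. In that case also $P_D\tilde R\chi=N^{\mathsf T}P_D\tilde RP_{D^c}\chi$.

We use the following form of \cite[Lemma 3.1]{AENSS}. For any self-adjoint $L$, Hilbert--Schmidt $Y,Y'$ and $\ep\ge0$,
\begin{equation}\label{eq:weak}
\big|\{E\in\mathbb R:\ \|Y(L-E-i\ep)^{-1}Y'^*\|_2>t\}\big|\le C\|Y\|_2\|Y'\|_2/t .
\end{equation}
The constant is universal, and $\ep=0$ refers to the boundary value.

A \emph{probe} is a nonrandom, energy-independent operator $Y$ from $L^2$ to a Hilbert space, with $\|Y\|_2\le1$. It is \emph{supported in} $A$ if $Y=YP_A$. A bounded number of probes can be merged into one by a direct sum, at the cost of a constant. By polar decomposition, a nonrandom trace class operator can be written as $K=\|K\|_1Y'^*Y''$ with probes $Y',Y''$.

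\begin{lemma}\label{lm:tame}
Let $0\le\tilde V\le V$, $0\le\ep\le1$ and $a=E+i\ep+1-\tilde V$. For all probes $Y,Y'$ and every bounded interval $J$,
\[
\EQ\int_J\big(\|Y\Gamma Y'^*\|+\ep\|YN\|^2\big)^{1/2}{\rm d}E\le C(J).
\]
\end{lemma}

\begin{proof}
We have $Ya=(E+i\ep+1)Y-Y\tilde V$ and $\EQ\|Y\tilde V\|_2^2\le\sup_x\EQ V(x)^2$. Also $\ep\|XG\|^2=\|\im XGX^*\|$ for any bounded $X$. Expand $\Gamma$ and $N$ and apply \eqref{eq:weak} for fixed $\omega$.
\end{proof}

From now on we fix $E_0>0$ and put $I=[-1,E_0+1]$. The set $I\times\Omega$ carries the measure ${\rm d}E\,{\rm d}\Q$. A function $\Theta\ge1$ on it is \emph{tame} if $\EQ\int_I\Theta^s\,{\rm d}E\le C$, where $s\in(0,1]$ and $C$ do not depend on the scale. Sums and products of a bounded number of tame functions are tame.

\section{Localization}\label{sec:loc}

\subsection{Decay across a vertex}
Fix an integer $b\ge60$ with $(\theta-d_f)b\ge61$. For a large integer $j$ put $\ell=bj$ and $\Lambda=2^{20j}$. For $v\in\cV_{\ell+1}\setminus\{0\}$, let $O_v=B_{2j}(v)$ and $R^v=R^{B_\ell(v)}$. Let $V^v$ be the potential generated by the points in $B_\ell(v)$. By Lemma \ref{lm:trace}(d) and (W),
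\begin{equation}\label{eq:loc}
\Lambda^2\|P_{O_v}(R-R^v)\|_1\le C2^{-j},\qquad\Lambda^3\,\EQ\|V-V^v\|_{\infty,O_v}\le C2^{-j}.
\end{equation}

Let $Q,Q'$ be the two cells forming $B_j(v)$, and define
\[
K^v=P_QR^vP_{Q'}+P_{Q'}R^vP_Q,\qquad X^v=|K^v|^{1/2}.
\]
Then $K^v=X^v(\sgn K^v)X^v$ and $\|X^v\|_2\le C$. The operator $X^v$ is supported in $B_j(v)$ and commutes with $P_Q$.

Let $D$ be one of the balls $\cG_n$, $B_n(v')$ of Section 2.1, with $n>\ell$. Suppose that $\|P_{O_v}(\tilde R-R^v)\|_1\le C2^{-j}$ for all $v\in\partial D$. Use Lemma \ref{lm:trace}(b) with $\rho=2^j$, and part (a) for pairs of distinct boundary points. This gives
\begin{equation}\label{eq:cut}
P_D\tilde RP_{D^c}=\sum_{v\in\partial D}P_DK^v+K,\qquad\|K\|_1\le C2^{-\alpha_0j}.
\end{equation}

\begin{definition}
A \emph{level} consists of an integer $j$, a number $q\in[\Lambda^{-1},1)$, and probes $Y^v$ supported in $B_\ell(v)$ which are congruent copies of one another. Let $a=E+1-V^v$, and form $N,\Gamma$ with $\tilde R=R^v$ and $D=O_v$. The vertex $v$ is \emph{good at $E$} if
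\begin{itemize}
\item[(g1)] $\|a\|_{\infty,O_v}\le\Lambda$, $N$ exists, and $\|N\|\le\Lambda$;
\item[(g2)] $\|X^v\chi\|\le q\|Y^v\chi\|$ for every $\chi\in L^2$ with $\chi=aR^v\chi$ on $O_v$.
\end{itemize}
\end{definition}
This event depends only on the points in $B_\ell(v)$, and its probability does not depend on $v$. It is stable in the following sense.

\begin{lemma}\label{lm:stable}
There is a probe $\hat Y^v$ supported in $B_\ell(v)$ with the following property. Suppose that $v$ is good at $E$, that $\|\tilde a-a\|_{\infty,O_v}\le\Lambda^{-3}$, and that a tempered $\chi$ satisfies $\chi=\tilde a\tilde R\chi$ on $O_v$. Then
\[
\|X^v\chi\|\le Cq\|\hat Y^v\chi\|+C\Lambda^2\|P_{O_v}(\tilde R-R^v)\chi\|.
\]
\end{lemma}

\begin{proof}
Write $O=O_v$ and $K=P_OR^vP_{O^c}$. Form $\tilde N,\tilde\Gamma$ from $\tilde a$ and $R^v$. A Neumann series and \eqref{eq:res} give $\|\tilde N\|\le2\Lambda$, $\|\tilde\Gamma\|\le4\Lambda^2$ and $\|\tilde\Gamma-\Gamma\|\le2/\Lambda\le2q$. We have
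\[
P_O\chi=\tilde\Gamma\big(K\chi+P_O(\tilde R-R^v)\chi\big).
\]
The function $P_{B_\ell(v)\setminus O}\chi+\Gamma K\chi$ solves the equation in (g2). On $B_\ell(v)$ it differs from $\chi$ by at most $2q\|K\chi\|+4\Lambda^2\|P_O(\tilde R-R^v)\chi\|$ in norm. Apply (g2) to it, and merge $Y^v$ with $K$.
\end{proof}

\begin{proposition}\label{pr:msa}
For every $\eta>0$ there are $\sigma>0$, a sequence of levels with $j_{i+1}=2bj_i$ and $q_{i+1}=q_i^{2b}$, and a compact set $\cE\subset[0,E_0]$ with $|\cE|>E_0-\eta$, such that at the $i$-th level
\begin{equation}\label{eq:msa}
\Q[v\text{ is not good at }E]\le q_i^\sigma,\qquad E\in\cE .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Condition (g1).} Put $\bar m=m(O_v)=2\cdot9^j$. By Markov's inequality and \eqref{eq:count}, outside a subset of $I\times\Omega$ of measure $C/\bar m$ we have $\|a\|_{\infty,O_v}\le\bar m^2$ and $\|G\|\le\bar m^2$. These bounds imply (g1).

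\smallskip
\emph{The inductive step.} Consider a level with $2^{-\alpha_0j}\le q^{4b}$. This inequality passes to the next level, whose objects we mark with primes. Let $v'$ be a vertex of that level, and let $\chi$ solve the equation in (g2) for $v'$. For $1\le p\le8b+1$ put
\[
D_p=B_{j'+p}(v'),\qquad x_p=\sum_{v\in\partial D_p}\|X^v\chi\|,\qquad x_0=\|X^{v'}\chi\|.
\]
The balls $B_\ell(v)$, $v\in\bigcup_p\partial D_p$, are disjoint and contained in $O_{v'}$. For $v\in\partial D_p$, $p\le 8b$, they lie in $D_{p+1}$. By the triangle inequality, the first bound in \eqref{eq:loc} also holds with $R^{v'}$ in place of $R$.

Let $Y$ be a probe supported in $D_{p+1}$. By \eqref{eq:inside}, \eqref{eq:cut} and Lemma \ref{lm:tame},
\[
\|Y\chi\|\le\Theta\big(x_{p+1}+2^{-\alpha_0j}\|Y'\chi\|\big).
\]
Here $\Theta$ is tame and $Y'$ is a probe supported in $B_{\ell'}(v')$; neither depends on $\chi$. Taking the operators $X^v$ and $X^{v'}$ for $Y$, we get
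\[
x_p\le\Theta\big(x_{p+1}+2^{-\alpha_0j}\|Y'\chi\|\big),\qquad0\le p\le8b.
\]
Call $p\in\{1,\dots,8b\}$ \emph{sealed} if every $v\in\partial D_p$ is good at $E$ and has $\|V-V^v\|_{\infty,O_v}\le\Lambda^{-3}$. For such $p$, apply Lemma \ref{lm:stable} first, and then take $Y=\hat Y^v$. This gives
\[
x_p\le\Theta\big(qx_{p+1}+2^{-\alpha_0j}\|Y'\chi\|\big).
\]

Merge all the probes $Y'$, and the operators $X^v$ with $v\in\partial D_{8b+1}$, into one probe $Y^{v'}$. If at least $4b$ indices are sealed, iteration yields
\[
x_0\le\Theta q^{4b}\|Y^{v'}\chi\|=\Theta q'^2\|Y^{v'}\chi\|.
\]
The exponent $s$ and the constant of this last tame function do not depend on the level. So (g2) holds for $v'$ when, in addition, $\Theta\le1/q'$.

Put $\sigma=s/4$. The set where $\Theta>1/q'$ or (g1) fails for $v'$ has measure at most $Cq'^s$. Hence, for $E$ outside a set of measure $Cq'^{2\sigma}$, its section has probability at most $q'^{2\sigma}$. Suppose that \eqref{eq:msa} holds at $E$ for the old level. By independence and \eqref{eq:loc}, fewer than $4b$ indices are sealed with probability at most
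\[
2^{8b}(4q^\sigma)^{4b}+C2^{-j}\le Cq'^{2\sigma}.
\]
Choose $q_0$ so small that these probabilities add up to at most $q'^\sigma$ at every step, and that the discarded energies have total measure less than $\eta/2$.

\smallskip
\emph{The first level.} With $q_0$ fixed, it suffices to find probes for which the subset of $[0,E_0]\times\Omega$ where (g2) fails has measure tending to zero as $j\to\infty$. We can then take $j_0$ large and use Markov's inequality in $E$.

Write $O=O_v$ and $P_OR^vP_{O^c}=K'+K''$, where $K''=P_{B_{2j-1}(v)}R^vP_{O^c}$. By Lemma \ref{lm:trace}(b), $\|K'\|_1\le C$ and $\|K''\|_1\le C2^{-\alpha_0j}$. A solution satisfies $X^v\chi=X^v\Gamma(K'+K'')\chi$.

Let $D=B_p(v)$ with $j<p<2j$, and put $R_V=(H_O+1)^{-1}$. Since $X^v=X^vP_D$ and $P_DK'=0$,
\[
X^v\Gamma K'=X^va[P_D,G]aK'=X^va\big(1+(E+1)G\big)[P_D,R_V]\big(1+(E+1)G\big)aK'.
\]
Factor $K'$, $K''$ and $[P_D,R_V]$ into Hilbert--Schmidt operators, and apply \eqref{eq:weak} for fixed $\omega$, as in Lemma \ref{lm:tame}. We obtain
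\[
\|X^v\chi\|\le\Theta\Big(\min_{j<p<2j}\|[P_{B_p(v)},R_V]\|_1+2^{-\alpha_0j}\Big)\|Y^v\chi\|,
\]
where $\Theta$ is tame and $Y^v$ merges the right factors of $K'$ and $K''$.

By the resolvent identity, $R_V=P_O(\phi(-\Delta_{B_\ell(v)})+1+V^v\mathbf 1_O)^{-1}P_O$. Fix $h$. By (W), with probability at least $c(h)>0$, the points within distance $h+1$ of $\partial B_p(v)$ make $V^v\ge h$ on the $h$-neighbourhood of $\partial B_p(v)$. For large $j$ these events are independent for different $p$. By Lemma \ref{lm:trace}(c), the minimum above tends to zero in probability.
\end{proof}

\subsection{Decomposition into annuli}
Fix $\cE$ and the levels from Proposition \ref{pr:msa}. Put $c_1=(\alpha_2-\alpha_1)\wedge(\alpha_0/20)$. For large $n$, attach to the two vertices of $\partial\cG_n$ the highest level with
\[
\ell\le n-3\qquad\text{and}\qquad\Lambda^3\le2^{c_1n},
\]
and put $\eta_n=\Lambda^{-3}/10$. This level has $j\ge cn$. Hence $q+2^{-\alpha_0j}\le C2^{-\gamma n}$ for some $\gamma\in(0,\alpha_0)$.

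Let $\Omega_M$ be the event that, for all $n\ge M$,
\[
\|V\|_{\infty,\cG_n}\le n^2\qquad\text{and}\qquad\|V-V^v\|_{\infty,O_v}\le\eta_n\quad(v\in\partial\cG_n).
\]
By \eqref{eq:V} and \eqref{eq:loc}, $\Q[\Omega_M^c]\le C2^{-cM}$.

We say that \emph{the $n$-th cut is closed} for a coefficient $a$ if there is $E_*$ such that both $v\in\partial\cG_n$ are good at $E_*$ and $\|a-(E_*+1-V^v)\|_{\infty,O_v}\le10\eta_n$. When the cuts are closed, the annuli interact with the strengths
\[
t_{nk}=\begin{cases}2^{-\gamma(n\vee k)},&|n-k|\le2,\\ 2^{-\alpha_1(n\vee k)}3^{-|n-k|/2},&|n-k|>2.\end{cases}
\]

\begin{lemma}\label{lm:annuli}
There are nonrandom real symmetric operators $Y_n$ on $L^2(A_n)$, with $\sup_n\|Y_n\|_2<\infty$, having the following properties. For tempered $\chi$ put
\[
x_n=\|Y_nP_n\chi\|,\qquad y_n=\sum_kt_{nk}x_k.
\]
Let $n$ be large. Suppose that the cuts $n-1$ and $n$ are closed for $a$, and that $\chi=aR\chi$ outside $\cG_{n-2}$. Then
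\begin{equation}\label{eq:source}
P_nR(1-P_n)\chi=Y_nh_n,\qquad\|h_n\|\le Cy_n .
\end{equation}
If $\chi',a'$ satisfy the same assumptions, then
\begin{equation}\label{eq:flux}
|(\chi',[P_{\cG_n},R]\chi)|\le Cy_ny_n'+C\sum_{k\le n<l}t_{kl}(x_kx_l'+x_k'x_l).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cut} and Lemma \ref{lm:trace}(a),
\[
R=\sum_nP_nRP_n+\sum_{n\text{ large}}\ \sum_{v\in\partial\cG_n}K^v+\sum_{n\ne k}K_{nk}.
\]
Here $K_{nk}=K_{kn}^*$ maps $L^2(A_k)$ to $L^2(A_n)$, and $\|K_{nk}\|_1\le Ct_{nk}(1+|n-k|)^{-2}$.

At a closed cut, Lemma \ref{lm:stable} gives $\|X^v\chi\|\le C\|W^v\chi\|$, where $W^v=q\hat Y^v\oplus\Lambda^2P_{O_v}(R-R^v)$. For $v\in\partial A_n$ we have
\[
\|W^vP_k\|_2\le Ct_{nk}(1+|n-k|)^{-2}.
\]
For $|n-k|\le2$ this follows from \eqref{eq:loc}. For the other $k$ we have $\hat Y^vP_k=0$ and $R^vP_k=0$, and it follows from Lemma \ref{lm:trace}(a) and $\Lambda^2\le2^{2c_1n/3}$.

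Define $Y_k\ge0$ by
\[
Y_k^2=\sum_{n\ne k}\frac{|K_{nk}|}{t_{nk}}+\sum_n\sum_{v\in\partial A_n}\frac{P_kW^{v*}W^vP_k}{t_{nk}^2}+\sum_{v\in\partial A_k}P_k(X^v)^2P_k,
\]
omitting the finitely many vertices without a level. The traces of these operators are uniformly bounded.

Recall that $L^*L\le Y^2$ implies $L=L'Y$ with $\|L'\|\le1$. Hence $K_{nk}=t_{nk}Y_nL_{nk}Y_k$, and $P_nX^v=Y_nL_{n,v}$ for $v\in\partial A_n$, with contractions $L_{nk},L_{n,v}$. Under our assumptions, also $\|X^v\chi\|\le Cy_n$ for $v\in\partial A_n$. Inserting these facts into the decomposition of $R$ gives both claims.
\end{proof}

Let $0<\delta<\gamma/2$, $0<\tau<d_f/2+\alpha_1-\delta$ and $\tau'=(d_f+\gamma)/2$. Put
\[
\pi(n,k)=\begin{cases}2^{-\tau(n-k)},&k\le n,\\2^{-\tau'(k-n)},&k>n,\end{cases}\qquad\bar e_n=\sup_k\pi(n,k)e_k
\]
for a nonnegative sequence $(e_n)$. Then $\bar e_k\le\bar e_n/\pi(n,k)$. Summing geometric series gives
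\begin{equation}\label{eq:sum}
\sum_k\frac{t_{nk}}{\pi(n,k)}=o(2^{-\delta n}),\quad\text{and this sum is at most }Cn2^{-\gamma n}\text{ if }\tau\le d_f/2.
\end{equation}

\begin{lemma}\label{lm:iter}
For every $C$ there is $n_1$ with the following property. Let $0\le x_n=O(2^{\tau'n})$ and $y_n=\sum_kt_{nk}x_k$. Suppose that for each $n$, either $x_n\le e_n$, or $n\ge n_1$ and $x_n\le e_n+C2^{\delta n}y_n$. Then $x_n\le2\bar e_n$ for all $n$.
\end{lemma}

\begin{proof}
For $\eta>0$, the number $s=\sup_nx_n/(\bar e_n+\eta2^{\tau'n})$ is finite. We also have $2^{\tau'k}\le2^{\tau'n}/\pi(n,k)$. So \eqref{eq:sum} gives $s\le1+s/2$ when $n_1$ is large. Let $\eta\to0$.
\end{proof}

\subsection{Regular energies}
Three functions on $\mathbb R\times\Omega$ will measure the obstacles to decay in the $n$-th annulus. Let $\cE_n$ be a maximal $\eta_n$-separated subset of $\cE$. Form $N,\Gamma$ with $\tilde R=R$, $D=A_n$ and $a=E+i\ep+1-V$. With the convention $\max\emptyset=0$, put
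\begin{align*}
\Phi^1_n&=\max\big\{(1+|E-E_*|/\eta_n)^{-2}:\ E_*\in\cE_n,\text{ some }v\in\partial\cG_n\text{ is not good at }E_*\big\},\\
\Phi^2_{n,\ep}&=1\wedge2^{-\delta n}\big(\|Y_n\Gamma Y_n\|+\ep\|Y_nN\|^2\big),\\
\Phi^3_{n,\ep}&=\big(1+\dist(E,\sigma(H_{A_n}))/\ep\big)^{-2}.
\end{align*}
Write $\langle\Phi\rangle=\EQ\int_I\Phi\,{\rm d}E$. By \eqref{eq:msa}, Lemma \ref{lm:tame} and \eqref{eq:count}, for $0<\ep\le1$,
\begin{equation}\label{eq:Phi}
\langle\Phi^1_n\rangle\le C2^{-\sigma\gamma n},\qquad\langle\Phi^2_{n,\ep}\rangle\le C2^{-\delta n/2},\qquad\langle\Phi^3_{n,\ep}\rangle\le C3^n\ep .
\end{equation}
Moreover, if $\|\tilde a-a\|_{\infty,A_n}\le2\ep$ and $\|\tilde G\|\le1/\ep$, then \eqref{eq:res} gives
\begin{equation}\label{eq:harnack}
\|Y_n\tilde\Gamma Y_n\|+\ep\|Y_n\tilde N\|^2\le15\big(\|Y_n\Gamma Y_n\|+\ep\|Y_nN\|^2\big).
\end{equation}

Fix $\kappa_*$ with $d_f<\kappa_*<(d_f+\gamma)\wedge\theta$. Take $\kappa_*-d_f$ and $\delta$ so small that
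\[
\alpha_*=\alpha_1-2\delta-(\kappa_*-d_f)/2>0.
\]
By choosing the parameters suitably, $\alpha_*$ can be made larger than any given number below $\alpha$.

Call $E\in\cE$ \emph{regular for $\omega$} if $\Phi^1_n$, $\Phi^2_{n,\ep_n}$ and $\Phi^3_{n,\ep_n}$ tend to zero, where $\ep_n=2^{-\kappa_*n}$. The bounds \eqref{eq:Phi} are then summable. So, almost surely, Lebesgue almost every $E\in\cE$ is regular.

\begin{proposition}\label{pr:reg}
Let $\omega\in\bigcup_M\Omega_M$. Let $U$ be bounded, with $V+U\ge0$ and $\|U\|_{\infty,A_n}=O(2^{-\theta n})$. If $E$ is regular for $\omega$, then every tempered solution of $\psi=R(E+1-V-U)\psi$ satisfies $\|P_n\psi\|=O(2^{-\alpha_*n})$. In particular, $H+U$ has pure point spectrum on the set of regular energies.
\end{proposition}

\begin{proof}
Put $\tilde a=E+1-V-U$ and $\chi=\tilde a\psi$, and let $n$ be large. Since $\Phi^1_n\to0$, the cuts are closed for $\tilde a$. Since $\Phi^3_{n,\ep_n}\to0$ and $\theta>\kappa_*$, the resolvent $\tilde G$ on $A_n$ has norm at most $1/\ep_n$. So the left side of \eqref{eq:harnack}, with $\ep=\ep_n$, is at most $2^{\delta n}$.

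By \eqref{eq:inside}, the remark following it, and \eqref{eq:source},
\[
x_n\le C2^{\delta n}y_n,\qquad\|P_n\psi\|=\|\tilde N^{\mathsf T}Y_nh_n\|\le C2^{(\delta+\kappa_*)n/2}y_n .
\]
Apply Lemma \ref{lm:iter} with $\tau=d_f/2+\alpha_1-3\delta/2$ and a finitely supported $(e_n)$. Together with \eqref{eq:sum} it gives $y_n=O(2^{-\tau n})$, which proves the bound.

By Lemma \ref{lm:gen}, spectrally almost every regular $E$ is therefore an eigenvalue of $H+U$. There are only countably many eigenvalues.
\end{proof}

\subsection{Averaging without random charges}
In this subsection we assume (F) or (P). Fix a real $f\in L^2$ of bounded support with $\|f\|=1$, and put $F(z)=(f,(H-z)^{-1}f)$. In case (F) we replace $\cE$ by a compact subset on which
\begin{equation}\label{eq:fatou}
\sup_{E\in\cE}\ \sup_{\ep>0}\ \EQ\im F(E+i\ep)<\infty .
\end{equation}
By Fatou's theorem, the measure lost can be made arbitrarily small.

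Define measures on $\mathbb R\times\Omega$ by
\[
{\rm d}\Pi_\ep=\mathbf 1_{\{\dist(E,\cE)\le\ep\}}\im F(E+i\ep)\,{\rm d}E\,{\rm d}\Q\quad(\ep>0),\qquad{\rm d}\Pi_0=\mathbf 1_\cE(E)\,\mu_f({\rm d}E)\,{\rm d}\Q .
\]
Their marginals on $\Omega$ are at most $\pi\Q$. Our goal is to carry the bounds \eqref{eq:Phi} over to $\Pi_0$.

\begin{definition}
An \emph{$(n,\kappa)$-test} is a measurable $\Phi:\mathbb R\times\Omega\to[0,1]$ such that $\Phi(\tilde E,\tilde\omega)\le15\,\Phi(E,\omega)$ whenever $\omega$ and $\tilde\omega$ agree outside $\cG_{n-2}$ and
\[
|E-\tilde E|+\|V_\omega-V_{\tilde\omega}\|_{\infty,\cG\setminus\cG_{n-1}}\le2^{-\kappa n}.
\]
Property $\mathrm{Av}(\kappa)$ means the following. For every $\delta'>0$ there is $c>0$ such that, for large $n$, all $(n,\kappa)$-tests $\Phi$ and all $0\le\ep\le2^{-\kappa n}$,
\[
\Pi_\ep(\Phi)\le2^{\delta'n}\langle\Phi\rangle+2^{-cn}.
\]
\end{definition}
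Let $k\le n$ and $\ep=2^{-\kappa k}$. Then $\Phi^2_{n,\ep}$ and $\Phi^3_{n,\ep}$ are $(k,\kappa)$-tests; for the former use \eqref{eq:harnack}. If $\ep\le\eta_n$, so is $\Phi^1_n$.

Every $(n,\kappa)$-test satisfies
\begin{equation}\label{eq:mono}
\Pi_{\ep'}(\Phi)\le C'\,\Pi_\ep(\Phi)\qquad\text{for }0\le\ep'\le\ep\le C2^{-\kappa n}.
\end{equation}
Indeed, divide $\mathbb R$ into intervals $J$ of length $\ep$. By the Poisson formula, $\int_J\im F(E+i\ep')\,{\rm d}E$ and $\mu_f(J)$ are at most $C\ep\im F(E'+i\ep)$ whenever $\dist(E',J)\le3\ep$. If $\dist(J,\cE)\le\ep'$, then these $E'$ include an interval of length $\ep$ on which $\dist(E',\cE)\le\ep$. The test changes only by a bounded factor on this range. Averaging over $E'$ and summing over $J$ gives \eqref{eq:mono}.

\medskip
Next we define a \emph{modification} $(\omega',s)$ of $\omega$ at a large scale $M$. Let $\alpha_0/2\le\kappa'<\theta$ and $\ep=2^{-\kappa'M}$.

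\emph{In case} (F), keep the points of $\omega$ in $\cG_{M+2}$, resample the others independently, and put $s=0$.

\emph{In case} (P), assume also that $\kappa'>\theta-d_f/2$, and let $\eta>0$ be small. Put $M^+=\lceil(1+\eta)M\rceil$ and $w_M=c_w2^{-\theta M^+}$. Let $Q_M\subset\cG_{M^+}$ be an $M$-cell containing a boundary point of $\cG_{M^+}$. Add to $\omega$ a fixed number $k$ of independent uniform points of $Q_M$, and put $s=kw_M$. We allow all $k$ for which $s\le2^{\eta M/2}\ep$. Thus
\begin{equation}\label{eq:k}
k\le C2^{(\theta-\kappa'+\eta(\theta+1))M}.
\end{equation}
The number of points of $\omega$ in $Q_M$ is Poisson with mean $\nu3^M$. So the laws of $\omega'$ and $\omega$ differ by at most $Ck3^{-M/2}$ in total variation. For $x\in\cG_M$ and $y\in Q_M$ we have $w(d(x,y))=w_M(1+O(2^{-\eta M}))$.

Let $V',F'$ refer to $\omega'$. In both cases, if $\eta$ is small enough,
\begin{equation}\label{eq:mod}
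\|\mathrm{law}(\omega')-\Q\|_{\rm TV}\le C2^{-cM},\qquad0\le s\le2^{-\alpha_0M/4},\qquad\|V'-V-s\|_{\infty,\cG_M}\le C2^{-cM}\ep .
\end{equation}
We extend $\Q$ and $\Pi_\ep$ to the auxiliary randomness as product measures.

\begin{lemma}\label{lm:compare}
Let $z=E+i\ep$, and consider the inequality
\begin{equation}\label{eq:compare}
|F(z)-F'(z+s)|\le C2^{-cM}\big(\im F(z)\im F'(z+s)\big)^{1/2}.
\end{equation}
\begin{itemize}
\item[(a)] If $\kappa'<\alpha_0$, it holds for all $E\in I$, outside an event of probability $C2^{-cM}$.
\item[(b)] Suppose that $\mathrm{Av}(\kappa)$ holds, where $\alpha_0/2\le\kappa\le d_f$, and that $\kappa\le\kappa'<\kappa+\gamma$. Then \eqref{eq:compare} holds outside a set of $\Pi_\ep$-measure $C2^{-cM}$.
\end{itemize}
The constants do not depend on $k$.
\end{lemma}

\begin{proof}
Let $u=(H-z)^{-1}f$, $a=z+1-V$ and $\chi=f+au$. Then $\im F(z)=\ep\|u\|^2$, and $u=R\chi$ by Lemma \ref{lm:gen}. Define $u',a',\chi'$ in the same way from $\omega'$ and $z+s$.

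Let $0\le\vartheta\le1$ be supported in $\cG_M$ and equal to one on the support of $f$. Computing $(\chi',\vartheta u)-(u',\vartheta\chi)$ in two ways gives
\[
F(z)-F'(z+s)=(\chi',[\vartheta,R]\chi)+(u',\vartheta(V'-V-s)u).
\]
By \eqref{eq:mod}, it suffices to bound the first term by $C2^{-cM}\ep\|u\|\|u'\|$.

On $\Omega_M$ we have $0<(f,Rf)=(f-aRf,u)\le CM^2\|u\|$. Hence
\begin{equation}\label{eq:trivial}
\|P_n\chi\|\le C(n\vee M)^2\|u\|\qquad\text{for all }n.
\end{equation}
The same holds for $\chi'$ when $\omega'\in\Omega_M$.

(a) Take $\vartheta$ with Lipschitz constant $C2^{-M}$. By Schur's test and \eqref{eq:heat},
\[
\|[\vartheta,R]\|\le C\sup_x\ex_x\big[1\wedge2^{-M}d(Z_T,x)\big]\le C2^{-\alpha_0M}.
\]
Use this inside $\cG_{M+1}$, and Lemma \ref{lm:trace}(a) for the further annuli. By \eqref{eq:trivial}, the first term is at most $CM^42^{-\alpha_0M}\|u\|\|u'\|$.

(b) Take $\vartheta=\mathbf 1_{\cG_M}$. In this proof choose $\delta$ with $4\delta<\kappa+\gamma-\kappa'$, and put $\ep(n)=2^{-\kappa(n\wedge M)}\ge\ep$. For $\delta M-1\le n\le2M$, consider the four functions
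\[
\Phi^1_n(E,\omega),\quad\Phi^2_{n,\ep(n)}(E,\omega),\quad\Phi^1_n(E,\omega'),\quad\Phi^2_{n,\ep(n)}(E+s,\omega').
\]
For large $M$, both $\ep(n)$ and $s$ are at most $\eta_n$, because $c_1\le\alpha_0/20$. For fixed auxiliary randomness, all four are $(n\wedge M,\kappa)$-tests in $(E,\omega)$, since a change of $\omega$ inside $\cG_M$ produces the same change of $\omega'$. By \eqref{eq:Phi} and \eqref{eq:mod}, their means $\langle\cdot\rangle$, averaged over that randomness, are at most $C2^{-c(n\wedge M)}$.

Apply $\mathrm{Av}(\kappa)$ with small $\delta'$. Outside a set of $\Pi_\ep$-measure $C2^{-cM}$, all these functions are smaller than $1/9$, and $\omega,\omega'\in\Omega_{\lfloor\delta M\rfloor-1}$. Since $\dist(E,\cE_n)\le2\eta_n$, the cuts in our range are then closed for both $a$ and $a'$.

For $\delta M\le n\le2M$, apply \eqref{eq:inside} on $A_n$, with $\Gamma,N$ taken at the energy $E+i\ep(n)$. With \eqref{eq:source} this gives
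\[
x_n\le C2^{\delta n}y_n+2^{\delta n}\ep(n)^{1/2}\|u\| .
\]
For the other $n$ use \eqref{eq:trivial}. Lemma \ref{lm:iter}, with $\tau=\kappa/2\le d_f/2$, yields
\[
x_n\le\frac{2\bar e_M}{\pi(M,n)},\qquad\bar e_M\le CM^22^{2\delta M}2^{-\kappa M/2}\|u\|.
\]
The same bounds hold for $\chi'$. Now use \eqref{eq:flux}, \eqref{eq:sum} and $t_{kl}\le C2^{-\gamma l}3^{-(l-k)/2}$ for $k<l$. We obtain
\[
|(\chi',[P_{\cG_M},R]\chi)|\le CM2^{-\gamma M}\bar e_M\bar e_M'\le CM^52^{(4\delta-\gamma-\kappa)M}\|u\|\|u'\| .
\]
By the choice of $\delta$, this is the required bound.
\end{proof}

The next lemma closes the bootstrap.

\begin{lemma}\label{lm:av}
Suppose that, for some $\kappa'$ and all small $\eta$, inequality \eqref{eq:compare} holds outside a set of $\Pi_\ep$-measure $C2^{-cM}$. Then $\mathrm{Av}(\kappa)$ holds for every $0<\kappa<\kappa'$.
\end{lemma}

\begin{proof}
For large $M$, \eqref{eq:compare} implies $\im F(z)\le2\im F'(z+s)$. Let $\Phi$ be an $(n,\kappa)$-test and put $M_0=\lfloor\kappa n/\kappa'\rfloor$. By \eqref{eq:mono}, it suffices to estimate $\Pi_\ep(\Phi)$ for $\ep=2^{-\kappa'M_0}$.

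\emph{Case} (F). Take $M=M_0$, so that $M+2\le n-2$ for large $n$. Let $\omega^\circ$ be the part of $\omega$ outside $\cG_{n-2}$. It is independent of $\omega'$, and it generates the same potential as $\omega$ outside $\cG_{n-1}$. So $\Phi(E,\omega)$ and $\Phi(E,\omega^\circ)$ are comparable. Hence
\[
\Pi_\ep(\Phi)\le C2^{-cM}+C\int_{\dist(E,\cE)\le\ep}\EQ\im F(E+i\ep)\cdot\EQ\Phi(E,\cdot)\,{\rm d}E .
\]
By \eqref{eq:fatou} and Harnack's inequality, the integral is at most $C\langle\Phi\rangle$.

\emph{Case} (P). Let $M\le M_0$ be large and $\ep=2^{-\kappa'M}$. If $\eta$ is small, then $M^+\le n-2$. By \eqref{eq:k}, the added points change the potential outside $\cG_{n-1}$ by at most $Ck2^{-\theta n}\le2^{-\kappa n}$. Therefore $\Phi(E,\omega)\le15\,\Phi(E,\omega')$. Replacing the law of $\omega'$ by $\Q$, we get, for each admissible $k$,
\[
\Pi_\ep(\Phi)\le C2^{-cM}+30\,\EQ\int_{\dist(E,\cE)\le\ep}\im F(E+kw_M+i\ep)\,\Phi(E,\omega)\,{\rm d}E .
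\]
Put $\hat M=M-\lfloor\eta M/(2\kappa')\rfloor$ and $\hat\ep=2^{-\kappa'\hat M}$, and average over $0\le k\le\hat\ep/w_M$. Since $w_M\le\ep$, the average of the shifted Poisson kernels of width $\ep$ is at most a constant times the Poisson kernel of width $\hat\ep$. Thus
\[
\Pi_\ep(\Phi)\le C2^{-cM}+C\,\Pi_{\hat\ep}(\Phi).
\]
Iterate from $M_0$ until $\ep\ge2^{-\delta'n/2}$. The number of steps is bounded, and every $M$ used is at least $\delta'n/(2\kappa')$. Finish with the trivial bound $\Pi_\ep(\Phi)\le\langle\Phi\rangle/\ep$.
\end{proof}

\begin{proposition}\label{pr:spec}
Under (F) or (P), almost surely $\mu_f$-a.e.\ $E\in\cE$ is regular.
\end{proposition}

\begin{proof}
Lemmas \ref{lm:compare}(a) and \ref{lm:av} give $\mathrm{Av}(\kappa)$ for all $\kappa<\alpha_0$. Start from such a $\kappa\ge\alpha_0/2$, with $\kappa>\theta-d_f/2$ in case (P). As long as $\kappa\le d_f$, Lemmas \ref{lm:compare}(b) and \ref{lm:av} let us replace $\kappa$ by any number below $(\kappa+\gamma)\wedge\theta$. After finitely many steps we reach $d_f$, and then $\kappa_*$. By $\mathrm{Av}(\kappa_*)$ and \eqref{eq:Phi},
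\[
\sum_n\Pi_0\big(\Phi^1_n+\Phi^2_{n,\ep_n}+\Phi^3_{n,\ep_n}\big)<\infty .\qedhere
\]
\end{proof}

In case (P) we can also control the energies outside the sets $\cE$.

\begin{lemma}\label{lm:ac}
Under (P), the measure $\EQ\mu_f$ is absolutely continuous.
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\theta-d_f/2,\alpha_0)$. Put $\ep=2^{-\kappa'M}$ and $\rho_M(E)=\EQ\im F(E+i\ep)$. Let $J=(-\frac12,E_0+\frac12)$.

Integrate \eqref{eq:compare}, using Lemma \ref{lm:compare}(a), the Cauchy--Schwarz inequality and \eqref{eq:mod}. For the admissible shifts $s=kw_M$ we get
\[
\|\rho_M(\cdot\pm s)-\rho_M\|_{L^1(J)}\le C2^{-cM}.
\]
Since $\|\rho_M'\|_{L^1}\le C/\ep$ and $w_M/\ep\le C2^{-cM}$, this extends to all $|s|\le2^{\eta M/2}\ep$.

Now $\rho_{M-1}$ is the convolution of $\rho_M$ with a Poisson kernel of width at most $\ep$. That kernel has mass $O(2^{-\eta M/2})$ outside this range of shifts. Hence $\|\rho_{M-1}-\rho_M\|_{L^1(J)}\le C2^{-cM}$, and $\rho_M$ converges in $L^1(J)$. Its weak limit is $\pi\EQ\mu_f$, and $E_0$ is arbitrary.
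\end{proof}

\subsection{Localization: conclusion}

\begin{theorem}\label{th:main}
Let Assumption \ref{as} and (W) hold, and let $\nu>0$. Assume either (A) or (P). Then, $\Q$-almost surely, $H$ has pure point spectrum. Moreover, $L^2(\cG,m)$ has an orthonormal basis of eigenfunctions $\psi$ of $H$ satisfying
\begin{equation}\label{eq:decay}
\|\psi\mathbf 1_{\{d(0,\cdot)>r\}}\|=O(r^{-\alpha'})\quad\text{as }r\to\infty,\qquad\text{for every }\alpha'<\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\alpha'<\alpha$. Take countably many $E_0$ and sets $\cE$ covering almost all of $[0,\infty)$. For each of them choose the parameters so that $\alpha_*\ge\alpha'$, and form the union of the corresponding sets of regular energies. Let $\mathcal R(\omega)$ be the intersection of these unions along a sequence $\alpha'\uparrow\alpha$. Almost surely, $\mathcal R(\omega)$ has full Lebesgue measure in $[0,\infty)$.

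\emph{Case} (P). Let $f$ run through a countable total set of real unit vectors with bounded support. By Lemma \ref{lm:ac} and Proposition \ref{pr:spec}, almost surely every $\mu_f$ is concentrated on $\mathcal R(\omega)$. Proposition \ref{pr:reg}, with $U=0$, gives the assertion.

\emph{Case} (A). We use spectral averaging \cite[Section 4]{CH}. For self-adjoint $L$, bounded $U\ge0$ and a Lebesgue null set $J$,
\begin{equation}\label{eq:sa}
\mathbf 1_J(L+\lambda U)\,U^{1/2}=0\qquad\text{for a.e.\ }\lambda .
\end{equation}
Enumerate the points independently of their charges, and put $W_i=w(d(\cdot,y_i))$. Changing the $i$-th charge to $\lambda\in(0,1]$ produces the operator $H+(\lambda-\xi_i)W_i$. Apply \eqref{eq:sa} with $J=[0,\infty)\setminus\mathcal R(\omega)$, and then Proposition \ref{pr:reg}. For a.e.\ $\lambda$, the space $L^2(\{W_i>0\})$ lies in the closed span of those eigenfunctions of this operator which satisfy \eqref{eq:decay}.

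Resampling one charge preserves $\Q$, and its law is absolutely continuous. So the same statement holds almost surely for $H$ itself and for all $i$. Let $\cH_1$ be this closed span for $H$, and let $\cH_0=\cH_1^\perp$. Then $\cH_0$ reduces $H$, and its elements vanish on $\{V>0\}$. It remains to show that $\cH_0=\{0\}$. Some care is needed here, because $\Delta$ has compactly supported eigenfunctions \cite{Te}.

By Lemma \ref{lm:gen}, $(H+1)^{-1}=R$ on $\cH_0$. As $\phi$ is strictly increasing, $\cH_0$ is therefore invariant under $(1-\Delta)^{-1}$. By (W) and the Borel--Cantelli lemma, almost surely $V>0$ near $\partial\cG_n$ for infinitely many $n$. Fix such an $n$ and write $P=P_{\cG_n}$.

For $h\in\cH_0$, the function $u=(1-\Delta)^{-1}h$ vanishes near $\partial\cG_n$. By locality of $\Delta$, $(1-\Delta)Pu=Ph$. So the closure of $P\cH_0$ is invariant under $(1-\Delta)^{-1}$, which is compact on it. This closure is therefore spanned by eigenfunctions of $\Delta$ that are supported in $\cG_n$ and vanish on $\{V>0\}$. These belong to $\cH_1$. Hence $Ph\perp h$, that is, $Ph=0$. Letting $n\to\infty$ gives $h=0$.
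\end{proof}

\begin{theorem}\label{th:general}
Let Assumption \ref{as} and (W) hold, with any $\nu>0$ and any law of charges.
\begin{itemize}
\item[(a)] Almost surely, $H$ has no absolutely continuous spectrum. Moreover, for every $U$ with $0<U(x)\le C(1+d(0,x))^{-\theta}$, the operator $H+\lambda U$ has pure point spectrum for a.e.\ $\lambda>0$.
\item[(b)] Under (F), there is a nonrandom Lebesgue null set $\mathcal N$ such that, almost surely, the spectral measures of $H$ are pure point on $\mathbb R\setminus\mathcal N$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The set $\mathcal R(\omega)$ has full measure. By Proposition \ref{pr:reg}, it carries only point spectrum of $H$ and of $H+\lambda U$. This gives the first claim. The second follows from \eqref{eq:sa}, since $U^{1/2}$ has dense range.

(b) For each $f$ in a countable total set, cover almost all of $[0,\infty)$ by countably many sets $\cE$ satisfying \eqref{eq:fatou}. Let $\mathcal N$ be the union, over $f$, of the uncovered sets. Apply Propositions \ref{pr:spec} and \ref{pr:reg}.
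\end{proof}

\section{Examples of processes and profiles}\label{sec:ex}

\begin{example}
If $\phi(\lambda)\le C\lambda^{p/d_w}$ near zero, then $\mathbf P[S_1>t]\le C\phi(1/t)$ gives $\alpha\ge p$. So all the subordinators listed in \cite[Example 2.1]{KP1} satisfy Assumption \ref{as}. For a stable process, $\phi(\lambda)=\lambda^{p/d_w}$ with $0<p<d_w$, we have $\alpha=p$. For the Brownian motion and the relativistic stable processes, $\alpha=\infty$.

With charges uniformly distributed on any subinterval of $(0,1]$, Theorem \ref{th:main} applies to all these processes and to every profile satisfying (W).
\end{example}

\begin{example}
Let $\xi_i\equiv1$ and $w(r)=c_w(1+r)^{-\theta}$. For the Brownian motion, the relativistic processes and the stable processes of index at least one, (P) holds for
\[
1.584\ldots=d_f<\theta<d_f/2+1=1.792\ldots
\]
For stable processes of index $\alpha\in(d_f/2,1)$ it holds for $d_f<\theta<d_f/2+\alpha$. In these cases the whole spectrum is pure point, however small $c_w$ and $\nu$ are. Stable processes of index $\alpha<d_f$ are transient, so recurrence of the free process is not necessary for localization at all energies.
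\end{example}

\begin{example}
Let $\xi_i\equiv1$ and $w=c_w\mathbf 1_{[0,r_0]}$. Theorem \ref{th:general} applies to every subordinator satisfying Assumption \ref{as}. By part (b), the expectation of the continuous part of $\mu_f$ is a singular continuous measure. Complete localization for this model would therefore follow if the averaged spectral measures $\EQ\mu_f$ had no singular continuous part. We leave this question open.
\end{example}

\end{document}
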